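\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SBV}{\operatorname{SBV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hone}{\mathcal{H}^1}

\begin{document}

\title[A short proof of Fischer's monotonicity formula]{A short proof of Fischer's monotonicity formula for minimizers of the Mumford-Shah functional in 2d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fischer's theorem that the David-L\'eger entropy of a planar Mumford-Shah minimizer, truncated at the sharp level $\frac32$, is nondecreasing in the radius. All of the original lower bounds on the derivative are recovered, with explicit constants. The difficult case, that of a circle meeting the jump set twice, is settled by the triangle inequality for angles and by completing one square. We also deduce the sharp lower bound on the energy density without using any regularity theory for the jump set.
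\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof of a monotonicity formula due to Fischer \cite{Fischer}. It concerns the Mumford-Shah functional
\begin{align}
\label{MS}
E_{MS}[u]:=\int_{\Omega}|\nabla u|^2\,dx+\Hone(J_u),
\end{align}
where $J_u$ is the jump set of a function $u\in\SBV(\Omega)$ on a domain $\Omega\subset\mathbb{R}^2$. This functional comes from image segmentation \cite{MumfordShah} and is the model case of a free discontinuity problem; see the monographs \cite{AFP,DeLellisFocardiBook}.

The formula involves the \emph{David-L\'eger entropy} $F$ from \cite{DavidLeger}, which differs from the rescaled energy $E$ in the weight given to the length:
\begin{align*}
F(r,x_0)&:=\frac1r\bigg[\int_{B_r(x_0)}|\nabla u|^2\,dx+\frac12\Hone(J_u\cap B_r(x_0))\bigg],
\\
E(r,x_0)&:=\frac1r\bigg[\int_{B_r(x_0)}|\nabla u|^2\,dx+\Hone(J_u\cap B_r(x_0))\bigg].
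\end{align*}
Fischer proved that $\min\{F,\frac32\}$ is nondecreasing in $r$ for every minimizer, and deduced that $E\geq2$ around every singular point. The crack-tip, which is a minimizer by Bonnet and David \cite{BonnetDavid}, shows that neither $\frac32$ nor $2$ can be increased \cite{Fischer}.

Earlier monotonicity formulas either impose geometric conditions on the jump set, as in Bonnet \cite{Bonnet} and David and L\'eger \cite{DavidLeger}, or truncate at a small level, as in Bucur and Luckhaus \cite{BucurLuckhaus}. Density lower bounds go back to De~Giorgi, Carriero, and Leaci \cite{DeGiorgiCarrieroLeaci}, and the bound $E\geq1$ is due to De~Lellis and Focardi \cite{DeLellisFocardi}. The recent preprints \cite{Deangelis,OpenAI} give proofs of the Mumford-Shah conjecture, which describes $J_u$ at sufficiently small scales. The monotonicity formula concerns all scales, and we make no use of these works.

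The only previous proof of the formula known to us is the one in \cite{Fischer}. It sorts the circles $\partial B_r(x_0)$ by the number of their intersections with $J_u$, and its main difficulty is the case of two intersections. That case is split according to the length of the arcs, the size of two trigonometric sums, and the size of the Dirichlet energy on the circle. The pieces are then matched by solving a minimization problem in two angles and by tuning several numerical thresholds \cite[Section~5.4 and Lemma~9]{Fischer}.

Our contribution is an argument that makes this analysis unnecessary. We apply the balance of forces on the circle to bound the \emph{length of the longer arc}. This gives three polynomial inequalities which hold for every position of the two points, and a single linear combination of them is the desired estimate (Section~\ref{SectionTwo}).

The surrounding framework is that of \cite{DavidLeger,Fischer}, and we prove all that we need of it. In particular, the truncation at $\frac32$ and the use of the balance of forces are Fischer's ideas, and the comparison with a function jumping along radii is David and L\'eger's. We shorten these parts by standard devices. The force inequality is read off from the fact that the stress tensor is a multiple of a reflection. One homogeneous competitor replaces two constructions by Fourier series. In the density bound, rectifiability of $J_u$ replaces partial regularity.

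\medskip
{\bf Notation.}
We call $u\in\SBV(\Omega)$ a \emph{minimizer} if, on every open set $U\Subset\Omega$, its energy is finite and cannot be lowered by changing $u$ on a compact subset of $U$. This includes minimizers of \eqref{MS} under arbitrary boundary conditions. By $\nabla u$ we mean the absolutely continuous part of the derivative.

Given $x_0\in\Omega$, we write $B_r:=B_r(x_0)$, $R:=\dist(x_0,\partial\Omega)$, and $\nu(x):=\frac{x-x_0}{|x-x_0|}$. The components of $\nabla u$ normal and tangential to $\partial B_r$ are $\partial_\nu u$ and $\partial_\tau u$. We use the following standard facts on $\SBV$ functions with locally finite energy.
\begin{itemize}
\item The set $J_u$ is countably rectifiable \cite[Theorem~3.78]{AFP}. Thus at $\Hone$-a.\,e.\ point $y\in J_u$ it has a unit tangent $t$, which we orient so that $\nu\cdot t\geq0$, and it has density one, that is, $\Hone(J_u\cap B_\rho(y))/(2\rho)\to1$ as $\rho\to0$.
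\item For nonnegative or integrable Borel functions $h$, the coarea formula \cite[Theorem~2.93]{AFP} states that
\begin{align}
\label{Coarea}
\int_{J_u\cap B_R}h\,(\nu\cdot t)\,d\Hone=\int_0^R\sum_{x\in J_u\cap\partial B_r}h(x)\,dr.
\end{align}
In particular, for a.\,e.\ $r\in(0,R)$ the set $J_u\cap\partial B_r$ consists of finitely many points $x_1,\dots,x_n$, at each of which $t$ exists and $\nu\cdot t>0$.
\item For a.\,e.\ $r\in(0,R)$ the inner and outer traces of $u$ on $\partial B_r$ agree. On each component of $\partial B_r\setminus J_u$ this trace is of class $H^1$, with derivative $\partial_\tau u$. This is the slicing theory of \cite[Section~3.11]{AFP} in polar coordinates.
\end{itemize}
For such radii we set $\nu_i:=\nu(x_i)$, $t_i:=t(x_i)$, and
\begin{align*}
n:=\#(J_u\cap\partial B_r),\qquad
\alpha_i:=\angle(\nu_i,t_i)\in[0,\tfrac\pi2),\qquad
G:=\int_{\partial B_r}|\nabla u|^2\,d\Hone.
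\end{align*}
Here $\angle(\cdot,\cdot)\in[0,\pi]$ is the angle between two unit vectors, that is, their geodesic distance on $\mathbb{S}^1$. The arguments $(r,x_0)$ are usually omitted.

\section{Main Results}

The derivative of the entropy will be bounded in terms of
\begin{align}
\label{DefD}
D_0:=G+\frac12\sum_{i=1}^n\frac{1}{\cos\alpha_i}-F,
\qquad\qquad
D:=\begin{cases}D_0&\text{if }F<\frac32,\\ 0&\text{if }F\geq\frac32.\end{cases}
\end{align}
The following is \cite[Theorem~1]{Fischer}, with the same function $D$ and with the value $C=90$ for the constant left unspecified there.

\begin{theorem}[Monotonicity formula]
\label{TheoremMonotonicity}
Let $u$ be a minimizer of \eqref{MS} in a domain $\Omega\subset\mathbb{R}^2$ and let $x_0\in\Omega$. Then
\begin{align}
\label{Monotonicity}
\frac{d}{dr}\min\Big\{F(r,x_0),\frac32\Big\}\geq\frac1rD(r,x_0)\geq0
\end{align}
as distributions on $(0,R)$. Moreover, for a.\,e.\ $r\in(0,R)$ with $F<\frac32$ we have
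\begin{align}
\label{BoundsD}
D\geq
\begin{cases}
\frac14G&\text{if }G\geq2,\\[2pt]
\frac1{90}G&\text{if }n\in\{0,2\},\\[2pt]
\frac32-F&\text{if }n\notin\{0,2\}.
\end{cases}
\end{align}
\end{theorem}

Since $F$ is left-continuous in $r$, it follows that $\min\{F,\frac32\}$ is nondecreasing on all of $(0,R)$. We also recover \cite[Theorem~2]{Fischer}.

\begin{theorem}[Sharp density lower bound]
\label{TheoremDensity}
Let $u$ and $x_0$ be as in Theorem~\ref{TheoremMonotonicity}. Unless $u$ is analytic near $x_0$, we have $E(r,x_0)\geq2$ for every $r\in(0,R)$.
\end{theorem}

For the rest of the paper, $u$ is a minimizer and $x_0=0$.

\section{The balance of forces on circles}

We need two consequences of stationarity. The first, obtained from translations, is \cite[Proposition~4]{Fischer}. The second, obtained from dilations, is the identity of David and L\'eger \cite{DavidLeger} and Maddalena and Solimini \cite{MaddalenaSolimini}. We derive them together; see also \cite[Section~3]{DeLellisFocardiGhinassi} for boundary identities of this kind.

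\begin{proposition}
\label{PropositionBalance}
For a.\,e.\ $r\in(0,R)$ we have
\begin{align}
\label{Translation}
\Big|\sum_{i=1}^nt_i\Big|&\leq G,
\\
\label{Dilation}
\frac1r\Hone(J_u\cap B_r)&=\int_{\partial B_r}|\partial_\tau u|^2-|\partial_\nu u|^2\,d\Hone+\sum_{i=1}^n\cos\alpha_i.
\end{align}
\end{proposition}

\begin{proof}
The stress tensor $M:=|\nabla u|^2\Id-2\nabla u\otimes\nabla u$ is $|\nabla u|^2$ times a reflection. It satisfies
\begin{align*}
\operatorname{tr}M=0,\qquad|M\nu|=|\nabla u|^2,\qquad\nu\cdot M\nu=|\partial_\tau u|^2-|\partial_\nu u|^2.
\end{align*}
The Euler-Lagrange equation for inner variations \cite[Theorem~7.35]{AFP} reads
\begin{align*}
\int_\Omega M:\nabla\eta\,dx+\int_{J_u}t\otimes t:\nabla\eta\,d\Hone=0
\qquad\text{for all }\eta\in C^1_c(\Omega;\mathbb{R}^2).
\end{align*}
Let $X(x):=\lambda x+q$ with $\lambda\in\mathbb{R}$ and $q\in\mathbb{R}^2$. Given $\zeta\in C_c^\infty(0,R)$, put $\psi(r):=\int_r^\infty\zeta$ and $\eta(x):=\psi(|x|)X(x)$. Then $\nabla\eta=\lambda\psi\Id-\zeta\,X\otimes\nu$, so that
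\begin{align*}
\lambda\int_{J_u}\psi\,d\Hone=\int_\Omega\zeta\,X\cdot M\nu\,dx+\int_{J_u}\zeta\,(X\cdot t)(\nu\cdot t)\,d\Hone.
\end{align*}
By Fubini's theorem and \eqref{Coarea}, each term is an integral against $\zeta(r)\,dr$. As $\zeta$ is arbitrary, we get for a.\,e.\ $r$
\begin{align*}
\lambda\Hone(J_u\cap B_r)=\int_{\partial B_r}X\cdot M\nu\,d\Hone+\sum_{i=1}^nX(x_i)\cdot t_i.
\end{align*}
The choices $X=e_1$ and $X=e_2$ give $\sum_it_i=-\int_{\partial B_r}M\nu\,d\Hone$, which implies \eqref{Translation}. The choice $X=x$ gives \eqref{Dilation}.
\end{proof}

\section{Proof of the density lower bound}

Besides Proposition~\ref{PropositionBalance}, both theorems use one comparison estimate, which in substance is due to David and L\'eger \cite{DavidLeger}. If $n=2$, we define $K\in[1,2)$ by letting $K\pi r$ be the length of the longer arc of $\partial B_r\setminus J_u$. If $n=0$, we set $K:=1$.

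\begin{lemma}
\label{LemmaComparison}
For a.\,e.\ $r\in(0,R)$ with $n\in\{0,2\}$ we have
\begin{align}
\label{Comparison}
F\leq\Big(K-\frac12\Big)G+n-\frac12\sum_{i=1}^n\cos\alpha_i.
\end{align}
In particular, $F\leq\frac12G$ if $n=0$.
\end{lemma}

\begin{proof}
We use polar coordinates $(\rho,\varphi)$ and denote the trace of $u$ on $\partial B_r$ by $g(\varphi)$. Let $I$ be the set of angles of a component of $\partial B_r\setminus J_u$, and let $g_I$ be the mean of $g$ on $I$. Since $I$ is either the full circle or an interval of length at most $K\pi$, Wirtinger's inequality gives $\int_I(g-g_I)^2\,d\varphi\leq K^2\int_I|g'|^2\,d\varphi$. On the sector $\{\rho<r,\ \varphi\in I\}$ we define
\begin{align*}
v(\rho,\varphi):=g_I+\Big(\frac\rho r\Big)^{1/K}\big(g(\varphi)-g_I\big).
\end{align*}
The Dirichlet energy of $v$ on this sector is
\begin{align*}
\int_0^r\Big(\frac\rho r\Big)^{2/K}\frac{d\rho}{\rho}\int_I\frac{(g-g_I)^2}{K^2}+|g'|^2\,d\varphi
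\leq\frac K2\cdot2\int_I|g'|^2\,d\varphi.
\end{align*}
Set $v:=u$ outside $B_r$. Then $v\in\SBV(\Omega)$. Its traces on $\partial B_r$ match, so up to an $\Hone$-null set its jumps in $\overline{B_r}$ lie on the $n$ radii ending at the points $x_i$. Minimality of $u$ therefore yields
\begin{align*}
E\leq\frac Kr\int_0^{2\pi}|g'|^2\,d\varphi+n=K\int_{\partial B_r}|\partial_\tau u|^2\,d\Hone+n.
\end{align*}
Subtracting half of \eqref{Dilation}, we obtain
\begin{align*}
F\leq\int_{\partial B_r}\Big(K-\frac12\Big)|\partial_\tau u|^2+\frac12|\partial_\nu u|^2\,d\Hone+n-\frac12\sum_{i=1}^n\cos\alpha_i.
\end{align*}
This implies \eqref{Comparison} because $K\geq1$.
\end{proof}

We now deduce the density bound from Theorem~\ref{TheoremMonotonicity}, which is proved independently in the next section. The passage from points of density one to their limits is the usual one for monotonicity formulas.

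\begin{proof}[Proof of Theorem~\ref{TheoremDensity}]
If $\Hone(J_u\cap B_\rho)=0$ for some $\rho\in(0,R)$, then $u$ belongs to $H^1(B_\rho)$ and minimizes the Dirichlet energy there. It is thus harmonic, and hence analytic, near $x_0$.

Otherwise there are points $y_k\to x_0$ at which $J_u$ has density one. They satisfy $\liminf_{\rho\to0}F(\rho,y_k)\geq1$, so Theorem~\ref{TheoremMonotonicity} gives $F(\rho,y_k)\geq1$ for all $\rho<\dist(y_k,\partial\Omega)$. Given $r\in(0,R)$, put $\rho_k:=r-|y_k-x_0|$. For large $k$ we get
\begin{align*}
rF(r,x_0)\geq\rho_kF(\rho_k,y_k)\geq\rho_k,
\end{align*}
and therefore $F(r,x_0)\geq1$.

As in \cite{Fischer}, it follows that $G+n\geq2$ for a.\,e.\ $r$. Indeed, for $n=0$ Lemma~\ref{LemmaComparison} gives $G\geq2F\geq2$, for $n=1$ the bound \eqref{Translation} gives $G\geq1$, and for $n\geq2$ there is nothing to prove. By \eqref{Coarea} we conclude that $rE(r,x_0)\geq\int_0^r(G+n)\,d\rho\geq2r$.
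\end{proof}

\section{Proof of the monotonicity formula}

The first inequality in \eqref{Monotonicity} does not depend on minimality.

\begin{lemma}
\label{LemmaDerivative}
The function $D$ is locally integrable on $(0,R)$, and the distributional derivative of $f:=\min\{F,\frac32\}$ is at least $D/r$.
\end{lemma}

\begin{proof}
Let $m(r):=rF(r)$. For $0<a<b<R$, Fubini's theorem and \eqref{Coarea} give
\begin{align*}
m(b)-m(a)\geq\int_a^b\Big(G+\frac12\sum_{i=1}^n\frac1{\cos\alpha_i}\Big)\,dr.
\end{align*}
Thus $m$ is nondecreasing, $D_0$ is locally integrable, and $rF'=m'-F\geq D_0$ a.\,e.

On $[a,b]$, the function $F+\Lambda r$ is nondecreasing for $\Lambda:=m(b)/a^2$, and hence so is $f+\Lambda r=\min\{F+\Lambda r,\frac32+\Lambda r\}$. Consequently $f$ is differentiable a.\,e., and its distributional derivative dominates its pointwise derivative $f'$. Consider a radius at which $f$ and $F$ are both differentiable. If $F<\frac32$, then $f'=F'$. If $F\geq\frac32$, then $f$ attains its maximum there, so $f'=0$. Hence $f'\geq D/r$ a.\,e.
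\end{proof}

The only case of \eqref{BoundsD} that needs a further argument is the following one.

\begin{lemma}
\label{LemmaTwo}
For a.\,e.\ $r\in(0,R)$ with $n=2$ and $F<\frac32$ we have $D\geq\frac1{90}G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{TheoremMonotonicity}]
By Lemma~\ref{LemmaDerivative} it suffices to prove \eqref{BoundsD}, whose last two lines also show that $D\geq0$. Let $F<\frac32$, so that $D\geq G+\frac n2-F$.
\begin{itemize}
\item If $G\geq2$, then $D\geq G-\frac32\geq\frac14G$.
\item If $n=0$, then $F\leq\frac12G$ by Lemma~\ref{LemmaComparison}, so $D\geq\frac12G$.
\item If $n=1$, then $G\geq1$ by \eqref{Translation}, so $D\geq\frac32-F$.
\item If $n=2$, then Lemma~\ref{LemmaTwo} applies.
\item If $n\geq3$, then $D\geq\frac n2-F\geq\frac32-F$.\qedhere
\end{itemize}
\end{proof}

\subsection{The case of two intersection points}
\label{SectionTwo}

Lemma~\ref{LemmaComparison} alone gives $D\geq0$ when $K\leq\frac32$, so the task is to control $K$. If $G$ is small, then by \eqref{Translation} the two tangents are almost opposite. The points $x_1$ and $x_2$ can then be far from antipodal only if the jump set crosses the circle obliquely, and oblique crossings increase $D$. We measure the obliqueness by $-\log\cos\alpha_i$, which makes the resulting inequalities polynomial.

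\begin{proof}[Proof of Lemma~\ref{LemmaTwo}]
Write $\cos\alpha_i=e^{-s_i}$ and $s:=\frac12(s_1+s_2)$. We insert into \eqref{DefD} first the bound $F<\frac32$ and then the bound \eqref{Comparison}. Using $e^x\geq1+x$ and $e^x+e^{-x}\geq2+x^2$, we obtain
\begin{align}
\label{First}
D&\geq G+\frac12\sum_{i=1}^2e^{s_i}-\frac32\geq G+s-\frac12,
\\
\label{Second}
D&\geq\Big(\frac32-K\Big)G+\frac12\sum_{i=1}^2\big(e^{s_i}+e^{-s_i}-2\big)\geq\Big(\frac32-K\Big)G+s^2.
\end{align}

To bound $K$, we travel on $\mathbb{S}^1$ from $t_1$ to $-t_1$ by way of $\nu_1$, $\nu_2$, and $t_2$. Since $\angle(\nu_1,\nu_2)=(2-K)\pi$, the triangle inequality gives
\begin{align*}
\pi\leq\alpha_1+(2-K)\pi+\alpha_2+\angle(t_2,-t_1).
\end{align*}
The angle between two unit vectors is at most $\frac\pi2$ times their Euclidean distance, so $\angle(t_2,-t_1)\leq\frac\pi2|t_1+t_2|\leq\frac\pi2G$ by \eqref{Translation}. Furthermore,
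\begin{align*}
s_i=\int_0^{\alpha_i}\tan\theta\,d\theta\geq\frac{\alpha_i^2}{2}\geq\frac{2\alpha_i}{\pi}-\frac2{\pi^2}.
\end{align*}
Together, these estimates show that
\begin{align}
\label{Third}
K\leq1+\frac{\alpha_1+\alpha_2}{\pi}+\frac G2\leq1+\frac2{\pi^2}+s+\frac G2.
\end{align}

We now insert \eqref{Third} into \eqref{Second}, multiply by $18$, and add $10G$ times \eqref{First}:
\begin{align*}
(18+10G)D
&\geq\Big(9-\frac{36}{\pi^2}-18s-9G\Big)G+18s^2+(10G+10s-5)G
\\
&=\Big(4-\frac{36}{\pi^2}\Big)G+\frac{G^2}{9}+2\Big(3s-\frac23G\Big)^2.
\end{align*}
Since $\pi^2>9.6$, we have $4-\frac{36}{\pi^2}>\frac15$. The right-hand side is therefore at least $\frac15G+\frac19G^2=(18+10G)\frac{G}{90}$, and the lemma follows.
\end{proof}

\end{document}
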